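\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sa}{\mathcal{S}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Moduli of continuity of the capacities of energy-constrained quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider arbitrary pairs of quantum channels whose energy-constrained diamond distance is at most $2\varepsilon$. We prove that their Holevo, classical, entanglement-assisted, quantum and private capacities differ by at most $2\varepsilon F(E/\varepsilon)+3g(\varepsilon)$, where $F(E)$ is the maximal entropy at input energy $E$ and $g(x)=(x+1)\log(x+1)-x\log x$. Nothing is assumed about the output energy. Except at very low energies, this bound is optimal up to an absolute factor for every input Hamiltonian. It follows that each capacity is continuous in the strong convergence topology exactly when the Gibbs condition holds.

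For an $\ell$-mode oscillator we find the exact asymptotics of the modulus of continuity as $\varepsilon\to0$. It is $(2\ell+1)\varepsilon\log(1/\varepsilon)$ for the quantum, private and entanglement-assisted capacities and $(\ell+1)\varepsilon\log(1/\varepsilon)$ for the Holevo capacity.
\end{abstract}

\tableofcontents

\section{Introduction}

A physical channel is never known exactly, so one needs to know how far its capacities can move under a small perturbation. In infinite dimensions the size of a perturbation is naturally measured by the energy-constrained diamond (ECD) norm of Shirokov \cite{SCT} and Winter \cite{W-EBN}. For Hamiltonians with discrete spectrum this norm generates the strong convergence of channels \cite[Proposition 3]{SCT}. Below, $\varepsilon$ is half the ECD distance between two channels and $F(E)$ is the maximal entropy of an input state with energy at most $E$.

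The continuity bounds for capacities in \cite{SCT,W-EBN} require both channels to have bounded output energy. The exception is the entanglement-assisted capacity, for which the Gibbs condition $F(E)=o(E)$ on the input suffices \cite[Proposition 7A]{SCT}. Bounds for the other capacities of arbitrary channels came later \cite{UFA,CID}; see \cite{AAFW} for a refinement of the method and \cite{CM} for further bounds on the Holevo capacity. The methods of \cite{UFA,CID,AAFW} need the stronger condition $F(E)=o(\sqrt{E})$. Moreover, the best estimates known to us for the classical, quantum and private capacities of arbitrary channels are expressed through the energy-constrained Bures distance, which can be of order $\sqrt{\varepsilon}$. For an oscillator they give $O(\sqrt{\varepsilon}\log(1/\varepsilon))$.

In this paper we prove that all five capacities of arbitrary channels satisfy
$$
|C_*(\Phi)-C_*(\Psi)|\leq 2\varepsilon F(E/\varepsilon)+3g(\varepsilon)
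$$
(Proposition \ref{main}), and we give lower bounds of the same order for every Hamiltonian (Proposition \ref{lower}). Thus the square root can be removed, and the Gibbs condition is both necessary and sufficient for continuity. For the private capacity the coefficient $2$ replaces the coefficient $4$ of \cite{CID,CHI}. A second bound (Proposition \ref{poly}) is better for oscillators at small $\varepsilon$. It yields the exact asymptotics of the modulus of continuity of four of the five capacities (Proposition \ref{osc}). For the unassisted classical capacity we find the order of the modulus, but its leading constant only within a factor of $2$.

Bounds with the main term $\varepsilon F(E/\varepsilon)$ are known for the von Neumann entropy \cite{W-CB,BDJS}, and for more general characteristics in quasi-classical settings \cite{QC}. The obstacle in general is that the positive part of $\rho-\sigma$, on which the Alicki--Fannes--Winter method \cite{AF,W-CB} relies, may have much more energy than $\rho$ and $\sigma$. We avoid it in two ways. The first is to split the relative entropy into a bounded part and a nonnegative remainder. The bounded part is a relative of Audenaert's skew divergence \cite{Aud}, and the splitting was suggested by the use of integral representations in \cite{BLT}. The second is to take the positive part with respect to a weight. Regularization is handled by the Leung--Smith telescopic method \cite{LS}. The recent sharp bound for the conditional entropy \cite{Sharp} concerns finite dimensions and is not used here.

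\section{Preliminaries}

Hilbert spaces are separable and logarithms are natural. We write $\Phi(\varrho)$ for $\Phi\otimes\mathrm{Id}(\varrho)$ when $\Phi$ acts on a subsystem. The entropy $S(X)=-\Tr X\log X$ and the relative entropy $D(X\|Y)=\Tr X(\log X-\log Y)$ will also be used for unnormalized positive matrices. We denote the binary entropy by $h_2$ and put
$$
g(x)=(1+x)h_2\!\left(\frac{x}{1+x}\right)=x\log\left(1+\frac1x\right)+\log(1+x)=x\int_0^1\log\frac{1+tx}{tx}\,dt .
$$
This function is increasing and concave.

The mutual information $I(B\!:\!R)_\omega=D(\omega\|\omega_B\otimes\omega_R)$ is lower semicontinuous and does not increase under local channels. It is at most $2S(\omega_R)$, and after a measurement of $R$ it is at most $S(\omega_R)$ \cite{H-SCI,Wilde}.

We call a Hamiltonian $H$ \emph{admissible} if the bottom of its spectrum is $0$ and $Z(\beta)=\Tr e^{-\beta H}$ is finite for some $\beta>0$. The first requirement only fixes the origin of energy, and without the second the capacities of the identity channel are infinite. Such an $H$ has an eigenbasis $\{\tau_k\}$ with eigenvalues $0=E_0\leq E_1\leq\dots$, which tend to infinity if the space is infinite-dimensional. We put $\pi_0=|\tau_0\rangle\langle\tau_0|$. The Gibbs variational principle and the concavity of the entropy give
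\begin{equation}\label{F}
F_H(E)\doteq\sup_{\Tr H\rho\leq E}S(\rho)=\inf_{\beta>0}\,[\,\beta E+\log Z(\beta)\,],\qquad E>0.
\end{equation}
Since $Z\geq1$, it follows that
\begin{equation}\label{lim}
\varepsilon F_H(E/\varepsilon)\downarrow\beta_0E\quad\text{as }\varepsilon\downarrow0,\qquad \beta_0\doteq\inf\{\beta>0: Z(\beta)<\infty\}.
\end{equation}
The \emph{Gibbs condition} is the equality $\beta_0=0$.

Throughout, the input system $A$ has an admissible Hamiltonian $H_A$, and $E>0$. The ECD-norm is
$$
\|\Phi-\Psi\|_\diamond^E=\sup\left\{\|\Phi(\varrho)-\Psi(\varrho)\|_1:\ \varrho\text{ is a state of }AR,\ \Tr H_A\varrho_A\leq E\right\},
$$
where $R$ is any system.

For an ensemble $\mu=\{p_x,\rho_x\}$ with average state $\bar\rho$, let $\chi(\mu)=\sum_xp_xD(\rho_x\|\bar\rho)$. For a channel $\Phi:A\to B$, let $\widehat\Phi$ be a complementary channel. Let $I(\Phi,\rho)=I(B\!:\!R)_{\Phi(\psi)}$, where $\psi$ purifies $\rho$. The coherent information $I_c(\Phi,\rho)=I(\Phi,\rho)-S(\rho)$ equals $S(\Phi(\rho))-S(\widehat\Phi(\rho))$ when these entropies are finite. If $\mu$ consists of pure states and $S(\bar\rho)<\infty$, then \cite{MCI,EAC}
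\begin{equation}\label{SW}
I_c(\Phi,\bar\rho)=\chi(\Phi(\mu))-\chi(\widehat\Phi(\mu)).
\end{equation}

The Holevo, entanglement-assisted, classical, quantum and private capacities are
\begin{gather*}
C_\chi(\Phi)=\sup_\mu\chi(\Phi(\mu)),\qquad C_{\rm ea}(\Phi)=\sup_\rho I(\Phi,\rho),\\
C(\Phi)=\sup_{n,\mu}\tfrac1n\chi(\Phi^{\otimes n}(\mu)),\qquad Q(\Phi)=\sup_{n,\rho}\tfrac1nI_c(\Phi^{\otimes n},\rho),\\
C_{\rm p}(\Phi)=\sup_{n,\mu}\tfrac1n\left[\chi(\Phi^{\otimes n}(\mu))-\chi(\widehat\Phi^{\otimes n}(\mu))\right].
\end{gather*}
The suprema are over inputs whose total mean energy is at most $nE$, with $n=1$ in the first line. We take these formulas as definitions; for the coding theorems and their hypotheses see \cite{H-SCI,EAC,WQ}. We have $C_\chi\leq\min\{C,C_{\rm ea}\}$, and $0\leq Q\leq C_{\rm p}$ by (\ref{SW}). The symbol $C_*$ stands for any of the five capacities, and
$$
\kappa=1\ \text{ if }C_*=C_\chi,\qquad\kappa=2\ \text{ otherwise}.
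$$

\section{Reduction to a single use of a channel}

Let $B$ and $R=R_0R_1R_2R_3$ be finite-dimensional systems. For a state $\omega$ of $BR$ put
\begin{align}
f(\omega)&=\sum_{j=0}^3(-1)^{j+1}I(B\!:\!R_0\dots R_j)_\omega\notag\\
&=I(B\!:\!R_1R_2R_3|R_0)_\omega-I(B\!:\!R_1R_2|R_0)_\omega+I(B\!:\!R_1|R_0)_\omega.\label{f}
\end{align}
The mutual informations in the first line are nondecreasing in $j$, so $0\leq f\leq I(B\!:\!R)$. This single function controls all the capacities. Keeping its terms together is what halves the coefficient for $C_{\rm p}$.

\begin{lemma}\label{red}
Let $\Phi$ and $\Psi$ be channels from $A$ to an arbitrary system $B$. Then
\begin{equation}\label{red+}
C_*(\Phi)-C_*(\Psi)\leq\sup_{\Pi,\varrho}\left[f(\Pi\circ\Phi(\varrho))-f(\Pi\circ\Psi(\varrho))\right].
\end{equation}
Here $\Pi$ runs over channels from $B$ to finite-dimensional systems, and $\varrho$ over states of $AR$ with $R$ finite-dimensional and $\Tr H_A\varrho_A\leq E$. For $C_*=C_\chi$ it suffices to take states $\varrho$ that are classical on $R$.
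\end{lemma}

\begin{proof}
Fix a state $\rho$ of $A^nR_1R_2R_3$ with input energy at most $nE$; the systems $R_j$ may be infinite-dimensional for now. For a channel $\Lambda:A^n\to B^n$ put
$$
T(\Lambda)=I(B^n\!:\!R_1R_2R_3)_{\Lambda(\rho)}-I(B^n\!:\!R_1R_2)_{\Lambda(\rho)}+I(B^n\!:\!R_1)_{\Lambda(\rho)}.
$$
Each term is at most $2S(\rho_{A^n})\leq 2nF_{H_A}(E)<\infty$.

Every quantity optimized in the definitions of the capacities equals $T(\Lambda)$ for a suitable $\rho$, up to a constant independent of $\Lambda$. For $\chi$, $I$ and $I_c$, take $R_2,R_3$ trivial and let $R_1$ be the classical label or the purifying system. For the private information of $\mu=\{p_x,\rho_x\}$, take the pure state given by the vector
$$
\sum_x\sqrt{p_x}\,|\psi_x\rangle_{A^nR_2}|x\rangle_{R_1}|x\rangle_{R_3},
$$
where $\psi_x$ purifies $\rho_x$. Then $T(\Lambda)=I(\Lambda,\bar\rho)-\sum_xp_xI(\Lambda,\rho_x)$. Decomposing each $\rho_x$ into pure states and using (\ref{SW}) with the chain rule for $\chi$, we get
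$$
\chi(\Lambda(\mu))-\chi(\widehat\Lambda(\mu))=I_c(\Lambda,\bar\rho)-\sum_xp_xI_c(\Lambda,\rho_x)=T(\Lambda)-\chi(\mu).
$$
So it is enough to bound $n^{-1}[T(\Phi^{\otimes n})-T(\Psi^{\otimes n})]$ by the right side of (\ref{red+}).

Apply to each $R_j$ and each copy of $B$ channels with finite-dimensional ranges that converge strongly to the identity, using the same channel $\Pi$ on all copies of $B$. Each mutual information converges, by lower semicontinuity and monotonicity. Hence we may replace $\Phi,\Psi$ by $\Pi\circ\Phi,\Pi\circ\Psi$ and assume that $B$ and the $R_j$ are finite-dimensional.

Now we telescope as in \cite{LS}. Let $\varrho_k$ be obtained from $\rho$ by applying $\Phi$ to $A_1,\dots,A_{k-1}$ and $\Psi$ to $A_{k+1},\dots,A_n$. Regard it as a state of $AR$, where $A=A_k$ and $R_0$ consists of the $n-1$ outputs. The chain rule and (\ref{f}) give
$$
T(\Phi^{\otimes k}\otimes\Psi^{\otimes(n-k)})-T(\Phi^{\otimes(k-1)}\otimes\Psi^{\otimes(n-k+1)})=f(\Phi(\varrho_k))-f(\Psi(\varrho_k)).
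$$
Put $\varrho=n^{-1}\sum_k\varrho_k\otimes|k\rangle\langle k|$ and include the flag $k$ in $R_0$. Then $\Tr H_A\varrho_A\leq E$. Conditioning on a classical flag averages each term of (\ref{f}), so summation over $k$ yields
$$
T(\Phi^{\otimes n})-T(\Psi^{\otimes n})=n\,[f(\Phi(\varrho))-f(\Psi(\varrho))].
$$
For $C_\chi$ we have $n=1$, and $R=R_1$ is classical.
\end{proof}

We will need two more alternating sums. For positive matrices $X,Y$ on $BR$ with $Y>0$, let $X_j,Y_j$ be their marginals on $BR_0\dots R_j$, and put
$$
\Sa(X)=\sum_{j=0}^3(-1)^{j+1}S(X_j),\qquad\D(X\|Y)=\sum_{j=0}^3(-1)^{j+1}D(X_j\|Y_j).
$$
Let $x=\Tr X$ and $y=\Tr Y$. By monotonicity of the relative entropy, the numbers $D(X_j\|Y_j)$ are nondecreasing in $j$ and are at least $x\log(x/y)$. Therefore
\begin{equation}\label{D1}
0\leq\D(X\|Y)\leq D(X\|Y)-x\log(x/y).
\end{equation}
Since the logarithm is operator monotone, this implies
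\begin{equation}\label{D2}
\D(X\|Y)\leq x\log\frac{y}{\lambda x}\qquad\text{if }Y\geq\lambda X,\ \lambda>0.
\end{equation}

\section{Continuity bounds for the capacities with respect to the ECD-norms}

\subsection{Arbitrary admissible Hamiltonians}

The first bound allows the energy to be controlled at the input, at the output, or at any intermediate stage of a channel.

\begin{proposition}\label{main}
Let $\Phi$ and $\Psi$ be channels from $A$ to $B$ with $\frac12\|\Phi-\Psi\|_\diamond^E\leq\varepsilon$, where $\varepsilon\in(0,1]$.

{\rm A)} Without further assumptions,
\begin{equation}\label{A}
|C_*(\Phi)-C_*(\Psi)|\leq\kappa\varepsilon F_{H_A}(E/\varepsilon)+3g(\varepsilon).
\end{equation}

{\rm B)} Let $\Phi=\Theta\circ\Gamma$ for channels $\Gamma:A\to M$ and $\Theta:M\to B$, where $M$ has an admissible Hamiltonian $H_M$. Let $E'>0$ be such that $\Tr H_M\Gamma(\rho)\leq E'$ whenever $\Tr H_A\rho\leq E$. Then
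\begin{equation}\label{B}
C_*(\Phi)-C_*(\Psi)\leq\kappa\varepsilon F_{H_M}(E'/\varepsilon)+3g(\varepsilon).
\end{equation}
\end{proposition}

\begin{remark}
The case $M=B$ is the setting of \cite{SCT,W-EBN}, except that (\ref{B}) restricts the output energy of $\Phi$ only. The main terms in \cite{SCT} contain a free parameter, and for each of its values they are at least the main term of (\ref{B}). The remaining terms there can be smaller than $3g(\varepsilon)$, so in that setting (\ref{B}) is not better for all values of the parameters.
\end{remark}

The proof rests on the following estimate for states.

\begin{lemma}\label{key}
Let $B$ and $R$ be finite-dimensional, let $H_M$ be admissible, and let $\omega$ be a state of $MR$ with $\Tr H_M\omega_M\leq E'$. Let $\rho=\Theta(\omega)$ for a channel $\Theta:M\to B$. If $\sigma$ is a state of $BR$ with $\sigma_R=\rho_R$ and $\frac12\|\rho-\sigma\|_1\leq\varepsilon$, then
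$$
f(\rho)-f(\sigma)\leq\kappa\varepsilon F_{H_M}(E'/\varepsilon)+3g(\varepsilon)
$$
with $\kappa=2$. If $\omega$ is classical on $R$, this holds with $\kappa=1$.
\end{lemma}

\begin{proof}
Fix $\beta$ with $Z=\Tr e^{-\beta H_M}<\infty$. By (\ref{F}) it suffices to show that
\begin{equation}\label{goal}
f(\rho)-f(\sigma)\leq\kappa\left[\varepsilon\log Z+\beta\,\Tr H_M\omega_M\right]+3g(\varepsilon).
\end{equation}
The right side is continuous and increasing in $\varepsilon$, so we may take $\varepsilon=\frac12\|\rho-\sigma\|_1>0$.

Let $P_m$ project onto the first $m$ eigenvectors of $H_M$. The channels $X\mapsto P_mXP_m+\Tr[(I-P_m)X]\pi_0$ on $M$ converge strongly to the identity and do not raise the energy. Restricting $H_M$ to the range of $P_m$ does not raise $Z$. Since $f$ is continuous, we may assume that $\dim M<\infty$. Next, mix $\omega$ and $\sigma$ with the maximally mixed states and $\Theta$ with the completely depolarizing channel, using the same small weight. This preserves the equality of the $R$-marginals and the classicality of $\omega$, if present. So we may also assume that $\rho$, $\sigma$ and the states
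$$
N_0=W\otimes\omega_R,\qquad N=\Theta(W)\otimes\omega_R,\qquad\text{where }W=e^{-\beta H_M}/Z,
$$
are positive definite.

\emph{Step 1: splitting.} For $\xi=\rho,\sigma$ we have
$$
D(\xi_j\|N_j)=I(B\!:\!R_0\dots R_j)_\xi+D(\xi_B\|\Theta(W)),
$$
where $N_j$ is the marginal of $N$ on $BR_0\dots R_j$ in this formula only. The last term cancels in the alternating sum, so $f(\xi)=\D(\xi\|N)$. For $s>0$ define
\begin{align*}
\J(X)&=\D(X\|N)-s^{-1}\D(N+sX\|N)\\
&=s^{-1}\left[\Sa(N+sX)-\Sa(N)\right]-\Sa(X).
\end{align*}
Since $\D(N+s\sigma\|N)\geq0$,
\begin{equation}\label{split}
f(\rho)-f(\sigma)\leq\J(\rho)-\J(\sigma)+s^{-1}\D(N+s\rho\|N).
\end{equation}

\emph{Step 2: the bounded part.} Let $X>0$, $\Delta\geq0$ and $X(t)=X+t\Delta$. The formula $\frac{d}{dt}S(X(t))=-\Tr\Delta\log X(t)-\Tr\Delta$, applied to each entropy in $\J$, gives
\begin{equation}\label{der}
\J(X+\Delta)-\J(X)=\int_0^1\left[\D(\Delta\|N+sX(t))-\D(\Delta\|X(t))\right]dt.
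\end{equation}
Suppose that $\Tr X=1$ and $\Tr\Delta=\varepsilon$. Both $\D$-terms in (\ref{der}) are nonnegative. By (\ref{D2}) with $\lambda=t$ and $\lambda=st$,
\begin{align*}
\D(\Delta\|X(t))&\leq\varepsilon\log\frac{1+t\varepsilon}{t\varepsilon},\\
\D(\Delta\|N+sX(t))&\leq\varepsilon\log\frac{1+s(1+t\varepsilon)}{st\varepsilon}\leq\varepsilon\log\left(1+\frac1s\right)+\varepsilon\log\frac{1+t\varepsilon}{t\varepsilon}.
\end{align*}
Hence
$$
-g(\varepsilon)\leq\J(X+\Delta)-\J(X)\leq\varepsilon\log(1+1/s)+g(\varepsilon).
$$
The positive and negative parts $\Delta_\pm$ of $\rho-\sigma$ have trace $\varepsilon$, and $\sigma+\Delta_+=\rho+\Delta_-$. Using the upper estimate for $(\sigma,\Delta_+)$ and the lower one for $(\rho,\Delta_-)$, we obtain
\begin{equation}\label{bounded}
\J(\rho)-\J(\sigma)\leq\varepsilon\log(1+1/s)+2g(\varepsilon).
\end{equation}

\emph{Step 3: the remainder.} We claim that
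\begin{equation}\label{dom}
\omega\leq W^{1-\kappa}\otimes\omega_R.
\end{equation}
For $\kappa=1$ and $\omega$ classical on $R$ this is clear. For $\kappa=2$ it is a weighted form of the pinching inequality, and by linearity it suffices to consider $\omega=|v\rangle\langle v|$. Write $v=\sum_k\tau_k\otimes v_k$, take any $z=\sum_k\tau_k\otimes z_k$, and let $w_k$ be the eigenvalues of $W$. Since $\sum_kw_k=1$, the Cauchy--Schwarz inequality gives
$$
|\langle z|v\rangle|^2\leq\sum_kw_k^{-1}|\langle z_k|v_k\rangle|^2\leq\sum_kw_k^{-1}\langle z_k|\omega_R|z_k\rangle,
$$
which is (\ref{dom}).

By (\ref{D1}) and monotonicity of the relative entropy under $\Theta$,
\begin{align*}
\D(N+s\rho\|N)&\leq D(N_0+s\omega\|N_0)-(1+s)\log(1+s)\\
&\leq s\,\Tr\omega\left[\log(N_0+s\omega)-\log N_0\right].
\end{align*}
The second line uses $-D(N_0\|N_0+s\omega)\leq\log(1+s)$. By (\ref{dom}), $N_0+s\omega\leq W(I+sW^{-\kappa})\otimes\omega_R$. Operator monotonicity of the logarithm now gives
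\begin{equation}\label{tail}
s^{-1}\D(N+s\rho\|N)\leq\Tr\omega_M\log(I+sW^{-\kappa}).
\end{equation}

\emph{Step 4: the choice of $s$.} Take $s=\varepsilon Z^{-\kappa}$. Since $H_M\geq0$ and $Z\geq1$,
\begin{gather*}
\log(I+sW^{-\kappa})=\log(I+\varepsilon e^{\kappa\beta H_M})\leq\kappa\beta H_M+\log(1+\varepsilon),\\
\varepsilon\log(1+1/s)\leq\kappa\varepsilon\log Z+\varepsilon\log(1+1/\varepsilon).
\end{gather*}
The last terms of these two lines add up to $g(\varepsilon)$. So (\ref{split}), (\ref{bounded}) and (\ref{tail}) imply (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Take $\Pi$ and $\varrho$ as in Lemma \ref{red}. The states $\Pi\circ\Phi(\varrho)$ and $\Pi\circ\Psi(\varrho)$ have the same $R$-marginal, and half their trace-norm distance is at most $\varepsilon$. Lemma \ref{key}, applied to $\omega=\Gamma(\varrho)$ and the channel $\Pi\circ\Theta$, gives (\ref{B}). Part A follows by taking $M=A$, $\Gamma=\mathrm{Id}$ and then exchanging $\Phi$ and $\Psi$.
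\end{proof}

\subsection{Hamiltonians with polynomially many levels}

For an oscillator at fixed energy the two terms of (\ref{A}) have the same order as $\varepsilon\to0$, so the coefficient of $g(\varepsilon)$ matters. The next bound reduces it to $1$.

\begin{proposition}\label{poly}
Let $p,c>0$ be such that $\zeta=\Tr(H_A+c)^{-p}<\infty$. If $\Phi$ and $\Psi$ are channels from $A$ to $B$ with $\frac12\|\Phi-\Psi\|_\diamond^E\leq\varepsilon$, where $\varepsilon\in(0,1/e]$, then
\begin{equation}\label{P}
|C_*(\Phi)-C_*(\Psi)|\leq\kappa\varepsilon\left[p\log\frac{E+c}{\varepsilon}+\log\zeta\right]+g(\varepsilon).
\end{equation}
\end{proposition}

\begin{remark}
If $\dim A=d<\infty$, take $H_A=0$ and let $p\to0$. Then (\ref{P}) becomes $\kappa\varepsilon\log d+g(\varepsilon)$, where $2\varepsilon$ bounds the ordinary diamond distance. The bounds in \cite{CID} that depend on the input dimension use the Bures distance.
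\end{remark}

\begin{proof}
Put
$$
x=\frac{E+c}{\varepsilon},\qquad b=\kappa\,(p\log x+\log\zeta)+\log\left(1+\frac1\varepsilon\right),\qquad\theta=\frac{\kappa p}{b}.
$$
Since $\zeta\geq c^{-p}$ and $x/c\geq e$, we have $0<\theta<1$. The right side of (\ref{P}) equals $\varepsilon b+\log(1+\varepsilon)$.

Take $\Pi$ and $\varrho$ as in Lemma \ref{red}, and absorb $\Pi$ into $\Phi$ and $\Psi$. By symmetry it suffices to bound $f(\rho)-f(\sigma)$, where $\rho=\Phi(\varrho)$ and $\sigma=\Psi(\varrho)$. Let $A'$ be a copy of $A$, and let $\psi$ be the pure state of $AA'$ given by the vector $\sum_k\sqrt{\varrho_A}\,\tau_k\otimes\tau_k$. Both its marginals have energy at most $E$. As $\psi$ purifies $\varrho_A$, there is a channel $\Lambda:A'\to R$ with $\Lambda(\psi)=\varrho$. If $\kappa=1$, then $\varrho$ is classical on $R$ and we can take $\Lambda$ to be a measurement.

\emph{Step 1: a weighted decomposition.} Let $X=\Phi(\psi)-\Psi(\psi)$, which we may assume to be nonzero, and let $G=I_B\otimes(H_{A'}+c)$. Then $\mathrm{Tr}_BX=0$ and $\|X\|_1\leq2\varepsilon$. The energy bound on $A'$ shows that $Y=G^{1/2}XG^{1/2}$ is of trace class, with $\|Y\|_1\leq2(E+c)$.

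The trace-class-valued function $z\mapsto G^{-z/2}YG^{-z/2}$ is bounded and continuous on the strip $0\leq\mathrm{Re}\,z\leq1$ and holomorphic inside it. Its norm equals $\|Y\|_1$ on the left boundary and $\|X\|_1$ on the right one. By the three lines theorem, its value $X_\theta=G^{\theta/2}XG^{\theta/2}$ at $z=1-\theta$ satisfies
$$
\|X_\theta\|_1\leq2\varepsilon^{1-\theta}(E+c)^\theta=2\varepsilon x^\theta.
$$
Also $\Tr X_\theta=0$, because $\mathrm{Tr}_BX=0$. Let $[X_\theta]_\pm$ be the positive and negative parts of $X_\theta$, and put $\Delta_\pm=G^{-\theta/2}[X_\theta]_\pm G^{-\theta/2}$. Then
\begin{equation}\label{wd}
\Delta_\pm\geq0,\qquad X=\Delta_+-\Delta_-,\qquad\Tr G^\theta\Delta_+\leq\varepsilon x^\theta.
\end{equation}
Moreover $\mathrm{Tr}_B\Delta_+=\mathrm{Tr}_B\Delta_-=\delta\nu$ for some $\delta>0$ and some state $\nu$ of $A'$.

\emph{Step 2: the Alicki--Fannes--Winter argument.} The states $\xi_\pm=\Lambda(\Delta_\pm)/\delta$ have equal $R$-marginals, and $\sigma+\delta\xi_+=\rho+\delta\xi_-$. For a mixture $\bar\omega=q\omega'+(1-q)\omega''$, the quantity $\Sa(\bar\omega)-q\Sa(\omega')-(1-q)\Sa(\omega'')$ is an alternating sum of Holevo quantities that are nondecreasing in $j$. Hence it lies in $[0,h_2(q)]$. Applying this to the two decompositions of $(\sigma+\delta\xi_+)/(1+\delta)$, we get
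$$
\Sa(\sigma)+\delta\Sa(\xi_+)\leq\Sa(\rho)+\delta\Sa(\xi_-)+g(\delta).
$$
The sum $f+\Sa$ depends only on the $R$-marginal of a state. Therefore
\begin{equation}\label{afw}
f(\rho)-f(\sigma)\leq\delta\,[f(\xi_+)-f(\xi_-)]+g(\delta)\leq\kappa\delta S(\nu)+g(\delta),
\end{equation}
where we used $f(\xi_-)\geq0$ and $f(\xi_+)\leq I(B\!:\!R)_{\xi_+}\leq\kappa S(\nu)$.

\emph{Step 3: the entropy estimate.} Comparing $\nu$ with the state $(H_{A'}+c)^{-p}/\zeta$ gives $\delta S(\nu)\leq\delta\log\zeta+p\,\Tr\Delta_+\log G$. The tangent to $g$ at $\varepsilon$ gives $g(\delta)\leq\delta\log(1+1/\varepsilon)+\log(1+\varepsilon)$. So the right side of (\ref{afw}) is at most
$$
b\,\Tr\Delta_+\left[I+\theta\log(G/x)\right]+\log(1+\varepsilon).
$$
Since $1+\theta\log y\leq y^\theta$, (\ref{wd}) bounds this by $\varepsilon b+\log(1+\varepsilon)$.
\end{proof}

\section{Tightness of the continuity bounds}

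In this section $A$ and $B$ are infinite-dimensional. The best possible continuity bound for $C_*$ is its modulus of continuity
$$
\Omega_*(\varepsilon,E)=\sup\left\{|C_*(\Phi)-C_*(\Psi)|:\ \tfrac12\|\Phi-\Psi\|_\diamond^E\leq\varepsilon\right\},
$$
where $\Phi$ and $\Psi$ run over all channels from $A$ to $B$. The output spaces of the examples below are regarded as subspaces of the space of $B$.

\subsection{Lower bounds for an arbitrary Hamiltonian}

\begin{proposition}\label{lower}
Let $H_A$ be admissible and let $C_*$ be any of the five capacities.

{\rm A)} $\Omega_*(\varepsilon,E)\geq\frac13\varepsilon F_{H_A}(E/\varepsilon)$ for all $E>0$ and $\varepsilon\in(0,1]$.

{\rm B)} $\Omega_*(\varepsilon,E)\geq h_2(\varepsilon)$ for all $E\geq E_1/2$ and $\varepsilon\in(0,\frac12]$.
\end{proposition}

\begin{remark}
We have $g(\varepsilon)\leq\frac32h_2(\varepsilon)$ for $\varepsilon\leq\frac12$. So in the range of part B the right side of (\ref{A}) lies between $\Omega_*(\varepsilon,E)$ and $11\,\Omega_*(\varepsilon,E)$, whatever the Hamiltonian.
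\end{remark}

\begin{proof}
A) Let $|e\rangle$ be a unit vector orthogonal to the input space, and let $\mathcal{E}(\rho)=\frac12\rho+\frac12(\Tr\rho)|e\rangle\langle e|$. For an operator $0\leq K\leq I$ define the channels
\begin{align*}
\Phi_K(\rho)&=\sqrt K\rho\sqrt K+\Tr[(I-K)\rho]\,|e\rangle\langle e|,\\
\Psi_K(\rho)&=\mathcal{E}\big(\sqrt K\rho\sqrt K\big)\oplus\mathcal{E}\big(\sqrt{I-K}\rho\sqrt{I-K}\big),\\
\Psi'_K(\rho)&=\sqrt K\rho\sqrt K\oplus\mathcal{E}\big(\sqrt{I-K}\rho\sqrt{I-K}\big).
\end{align*}
The channel $\Phi_0$ is constant, so all its capacities vanish. The channel $\Psi_K$ is complementary to itself, because $\mathcal{E}$ is. Hence $Q(\Psi_K)=C_{\rm p}(\Psi_K)=0$. Each of $\Phi_K-\Phi_0$ and $\Psi'_K-\Psi_K$ is a difference of two completely positive maps with output trace $\Tr K\rho$. Therefore
\begin{equation}\label{dist}
\tfrac12\|\Phi_K-\Phi_0\|_\diamond^E,\ \tfrac12\|\Psi'_K-\Psi_K\|_\diamond^E\ \leq\sup_{\Tr H_A\rho\leq E}\Tr K\rho.
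\end{equation}

Take $K=\min\{1,\frac\varepsilon2(1+H_A/E)\}$, so that the right side of (\ref{dist}) is at most $\varepsilon$. Let $\gamma$ be a state diagonal in $\{\tau_k\}$ with energy at most $E/\varepsilon$. Since $K^{-1}\leq2/\varepsilon$ and $H_AK^{-1}\leq H_A+2E/\varepsilon$, the operator $\frac\varepsilon3K^{-1}\gamma$ has trace at most $\frac23$ and energy at most $E$. Complete it to a state $\rho$ by adding a multiple of $\pi_0$, and write $K\rho=q\xi$ with $\xi$ a state. Then $q\xi\geq\frac\varepsilon3\gamma$, so $qS(\xi)\geq\frac\varepsilon3S(\gamma)$ by concavity of the entropy.

Let $\mu$ be the decomposition of $\rho$ into the states $|\tau_k\rangle\langle\tau_k|$. With probability $q$ the output of $\Phi_K$ is not $|e\rangle$. In that event it reveals $k$, whose conditional distribution is the spectrum of $\xi$. Thus $\chi(\Phi_K(\mu))\geq qS(\xi)$. For $\Psi'_K$, the label of the summand and the second summand contribute equally to the entropies of the output and of the environment. Thus $I_c(\Psi'_K,\rho)=qS(\xi)$.

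Dephasing in $\{\tau_k\}$ preserves the energy and does not lower the entropy, so the supremum of $S(\gamma)$ is $F_{H_A}(E/\varepsilon)$. Consequently
\begin{equation}\label{low}
C_\chi(\Phi_K),\ Q(\Psi'_K)\ \geq\tfrac13\varepsilon F_{H_A}(E/\varepsilon).
\end{equation}
The other three capacities follow from $C,C_{\rm ea}\geq C_\chi$ and $C_{\rm p}\geq Q$.

B) Let $\Xi$ be a channel from $A$ onto the qubit spanned by $\tau_0,\tau_1$ that acts as the identity on this qubit. The maximally mixed state of the qubit has energy $E_1/2\leq E$. So $C_{\rm ea}(\Xi)=2\log2$ and $Q(\Xi)=C_{\rm p}(\Xi)=\log2$. Follow $\Xi$ by a phase flip with probability $\varepsilon$. This changes the channel by at most $2\varepsilon$ in the ECD-norm. The three capacities are then at most those of the qubit dephasing channel, which are smaller by $h_2(\varepsilon)$ \cite{Wilde}. For $C_\chi$ and $C$, follow $\Xi$ by a measurement in the basis $\tau_0,\tau_1$ and use a bit flip instead.
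\end{proof}

\begin{corollary}\label{iff}
Let $H_A$ be admissible, let $E>0$, and let $C_*$ be any of the five capacities. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $H_A$ satisfies the Gibbs condition;
\item[\rm(ii)] $C_*$ is uniformly continuous in the ECD-norm on the set of all channels from $A$ to $B$;
\item[\rm(iii)] $C_*$ is continuous on this set in the strong convergence topology.
\end{itemize}
\end{corollary}

\begin{proof}
By (\ref{A}) and (\ref{lim}), (i) implies (ii). Since $H_A$ has discrete spectrum of finite multiplicity tending to infinity, the ECD-norm generates the strong convergence \cite[Proposition 3B]{SCT}. So (ii) implies (iii).

As $\varepsilon\to0$, the operators $K$ in the proof above tend strongly to $0$. Hence $\Phi_K\to\Phi_0$ and $\Psi'_K\to\Psi'_0=\Psi_0$ strongly. The relevant capacities of the limits vanish, while those of $\Phi_K$ and $\Psi'_K$ are at least $\beta_0E/3$ by (\ref{low}) and (\ref{lim}). So (iii) forces $\beta_0=0$.
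\end{proof}

\subsection{The $\ell$-mode quantum oscillator}

Let $H_A=\sum_{i=1}^\ell\hbar\omega_ia_i^\dagger a_i$ with all $\omega_i>0$. The number of its eigenvalues in $[0,x]$ is asymptotic to a positive multiple of $x^\ell$. Hence $\Tr(H_A+1)^{-p}<\infty$ for every $p>\ell$, and $F_{H_A}(x)\sim\ell\log x$ as $x\to\infty$.

\begin{proposition}\label{osc}
Let $A$ be the $\ell$-mode oscillator, and let $C_*$ be one of $C_\chi$, $C_{\rm ea}$, $Q$ and $C_{\rm p}$.

{\rm A)} For fixed $E>0$,
$$
\Omega_*(\varepsilon,E)\sim(\kappa\ell+1)\,\varepsilon\log(1/\varepsilon)\qquad\text{as }\varepsilon\to0.
$$

{\rm B)} For fixed $\varepsilon\in(0,\frac12]$,
$$
\Omega_*(\varepsilon,E)\sim\kappa\ell\,\varepsilon\log E\qquad\text{as }E\to\infty.
$$

For the classical capacity $C$, the expressions with $\kappa=1$ and $\kappa=2$ are asymptotic lower and upper bounds, respectively.
\end{proposition}

\begin{remark}
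The bound for $C_{\rm ea}$ in \cite[Proposition 7A]{SCT} is at least $(2\ell+2+o(1))\,\varepsilon\log(1/\varepsilon)$ for every choice of its parameter. So part A also improves the one bound of \cite{SCT} that applies to arbitrary channels.
\end{remark}

\begin{proof}
The upper bound in A follows from (\ref{P}) with $c=1$, on letting first $\varepsilon\to0$ and then $p\downarrow\ell$. The upper bound in B follows from (\ref{A}).

For the lower bounds fix $\eta>0$. Given $r\in(0,1]$, let $P$ be the spectral projector of $H_A$ for the interval $[E/r,(1+\eta)E/r]$, and let $d$ be its rank. Then $\log d=\ell\log(E/r)+O(1)$ as $E/r\to\infty$. Every state of energy at most $E$ gives $P$ probability at most $r$. The state
$$
\rho=(1-q)\pi_0+qP/d,\qquad q=r/(1+\eta),
$$
has energy at most $E$ and entropy $h_2(q)+q\log d$.

First take $r=\varepsilon$. By (\ref{dist}), $\frac12\|\Phi_P-\Phi_0\|_\diamond^E\leq\varepsilon$. The channel $\Phi_P$ maps the vectors $\tau_k$ in the support of $\rho$ to orthogonal pure states, and $S(\widehat\Phi_P(\rho))=h_2(q)$. Hence
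\begin{equation}\label{l1}
C(\Phi_P)\geq C_\chi(\Phi_P)\geq h_2(q)+q\log d,\qquad C_{\rm ea}(\Phi_P)\geq h_2(q)+2q\log d.
\end{equation}

Now take $r=2\varepsilon$. Put $L=\pi_0+(I-\pi_0)/\sqrt2$ and consider the channel
$$
\Upsilon_P(X)=LXL+\tfrac12PXP+\tfrac12\Tr[(I-\pi_0-P)X]\,\pi_0 .
$$
The channel $\Upsilon_0$, obtained by setting $P=0$, has the Stinespring isometry
$$
\tau_0\mapsto\tau_0\otimes\tau_0,\qquad\tau_k\mapsto(\tau_k\otimes\tau_0+\tau_0\otimes\tau_k)/\sqrt2\quad(k\geq1).
$$
It is symmetric in the output and the environment, so $Q(\Upsilon_0)=C_{\rm p}(\Upsilon_0)=0$. Since $(\Upsilon_P-\Upsilon_0)(X)=\frac12[PXP-(\Tr PX)\pi_0]$, we have $\frac12\|\Upsilon_P-\Upsilon_0\|_\diamond^E\leq r/2=\varepsilon$.

Direct substitution gives $\Upsilon_P(\rho)=\rho$. Only the Kraus operators $L$ and $P/\sqrt2$ act on the support of $\rho$, with probabilities $1-q/2$ and $q/2$. So the entropy of the environment is at most $h_2(q/2)$, and
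\begin{equation}\label{l2}
C_{\rm p}(\Upsilon_P)\geq Q(\Upsilon_P)\geq h_2(q)-h_2(q/2)+q\log d.
\end{equation}

Divide the three lower bounds in (\ref{l1}) and (\ref{l2}) by $(1+\eta)^{-1}\varepsilon\log(1/\varepsilon)$. As $\varepsilon\to0$ the quotients tend to $\ell+1$, $2\ell+1$ and $2\ell+1$. If instead we divide by $(1+\eta)^{-1}\varepsilon\log E$ and let $E\to\infty$, they tend to $\ell$, $2\ell$ and $2\ell$. It remains to let $\eta\to0$.
\end{proof}

\begin{remark}
We have not determined the leading constant for $C$; a gap of a factor $2$ was already present in \cite{SCT}. The bounds with $\kappa=1$ hold for $C$ whenever $C=C_\chi$ for both channels. So any example with a larger constant must rely on superadditivity of the Holevo capacity.
\end{remark}

\end{document}
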